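\documentclass{epl}
\usepackage{amsmath}

\title{Granular clustering between unequal walls: hysteresis, its limits, and a clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Granular clustering between unequal walls}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A shaken granular gas is studied within Eggers' flux model, for an arbitrary network of $N$ compartments with walls of arbitrary heights. We prove that clustering is \textit{hysteretic} in every network whose wall heights differ by less than a factor $r_N\sim N^2/(2\ln N)$, and that this asymptotic bound is sharp. Three boxes in a row have the hysteresis ratio $0.73$ whatever their walls. In a network without loops, the onset is of 2nd order if and only if a single highest wall cuts the system in half. Unequal walls also allow two things that equal walls forbid: self-sustained oscillations, already for $N=3$, and exponentially many stable multi-peaked states.
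\end{abstract}

A gas of inelastic particles cools fastest where it is densest, and so it tends to collect in clusters \cite{goldhirsch93}. The effect is most easily seen in a shaken container that is divided into compartments \cite{schlichting96}. A well-filled compartment is cold and loses few particles over its walls. At mild driving it can therefore hold its own against nearly empty, hot neighbors.

Eggers \cite{eggers99} captured this in a one-humped flux function, which gives a continuous transition for two compartments. Van der Weele, van der Meer, Versluis and Lohse \cite{weele01} found that three compartments behave differently. In terms of the inverse driving strength $B$, the uniform state is stable up to $B_{bif}=1$, while a cluster survives down to $B_{sn}=0.73$. The analysis was then extended to rows and rings of any length \cite{meer01}, where the transition is hysteretic for all $N>2$ and only the uniform and single-peaked states are stable. Stochastic versions were treated in refs.~\cite{coppex02,torok05}. In all these studies the walls are identical. Coppex, Droz and Lipowski \cite{coppex02} raised the possibility that breaking the symmetry between the compartments restores a continuous transition. Extra holes at floor level are known to produce steady convection \cite{meer04,meer06}.

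Here we let every wall have its own height, and ask how much of the hysteresis survives. The methods of ref.~\cite{meer01} then no longer apply. They rest on all walls sharing one flux function, which makes the steady states two-valued and the eigenvalues real. We use comparison arguments instead, and these also control the dynamics far from the steady states.

Consider $N$ equal boxes that form a connected network, and let $n_k$ be the fraction of the particles in box $k$. The wall between neighbors $k$ and $l$ has a relative height $h_{kl}>0$ and an opening $c_{kl}>0$, which absorbs all prefactors. The exponent in Eggers' flux is proportional to the height \cite{eggers99,weele01}, so the flux from $k$ to $l$ is proportional to $c_{kl}n_k^2\exp(-N^2Bh_{kl}n_k^2)$. With $z_k=N\sqrt{B}\,n_k$ and a rescaled time, the model reads
\begin{equation}
\label{eq-model}
\dot z_k=\sum_{l\sim k}c_{kl}\left[\phi_{h_{kl}}(z_l)-\phi_{h_{kl}}(z_k)\right],\qquad
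\phi_h(z)=z^2e^{-hz^2},\qquad \sum_k z_k=S\equiv N\sqrt B .
\end{equation}
We write $\phi=\phi_1$. Stability always refers to perturbations that conserve $S$.

The uniform state $z_k=\sqrt B$ is steady for all $B$. Its Jacobian is minus the network Laplacian with weights $c_{kl}\phi'_{h_{kl}}(\sqrt B)$, which have the sign of $1-Bh_{kl}$. It therefore first loses linear stability at some $B_{bif}\ge 1/h_{max}$. Equality holds on a tree (a network without loops), where the differences across the walls can be varied independently. We call a network \textit{hysteretic} if, for some $B<B_{bif}$, an open set of initial distributions stays away from the uniform state forever. By $B_{sn}$ we denote the infimum of the values of $B$ at which the uniform state fails to attract all initial distributions.

Everything below depends on knowing when a wall lets particles flow uphill. Introduce the increasing function
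\begin{equation}
y(s)=\left(\frac{2s}{1-e^{-2s}}\right)^{1/2},\qquad y(0)=1,\qquad y(-s)=e^{-s}y(s).
\end{equation}
For fillings $0<a<b$ and $s=\ln(b/a)$ one has
\begin{equation}
\label{eq-ratio}
\ln\frac{\phi_h(b)}{\phi_h(a)}=2\ln\frac ba-h(b^2-a^2)=2s\left[1-\frac{hb^2}{y(s)^2}\right].
\end{equation}
So the pairs of distinct fillings with equal flux are $y(\pm s)/\sqrt h$. Moreover, for $0\le a<b$,
\begin{equation}
\label{eq-uphill}
\phi_h(b)\le\phi_h(a)\ \Longrightarrow\ b+(N-1)a\ge\frac{S_N}{\sqrt h},\qquad
S_N=\min_{s\ge0}\ y(s)\left[1+(N-1)e^{-s}\right].
\end{equation}
The number $\beta_N=S_N^2/N^2\le1$ is the saddle-node value for equal walls \cite{meer01}; in particular $\beta_3\approx0.728$. For $N=2$ the square of the minimized function is $2s\coth(s/2)$. Thus $\beta_2=1$, and the inequality $b+a\ge2/\sqrt h$ in Eq.~\ref{eq-uphill} is then strict. For $N\ge3$ the function initially decreases, so $\beta_N<1$ and the minimum lies at some $s_N>0$.

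Our first result is that this one number controls the hysteresis of every network.

\medskip\noindent
\textbf{Result 1.} \textit{(i) If $Bh_{max}<\beta_N$, every initial distribution tends to the uniform one. (ii) Let $h_k$ be the lowest wall of box $k$, and suppose that $h_k>\beta_Nh_{max}$. Then for all $B>\beta_N/h_k$ a cluster in box $k$ is trapped forever. The state with all particles in that box relaxes to a steady cluster, which is linearly stable for almost every such $B$. The network is thus hysteretic, with}
\begin{equation}
\label{eq-bounds}
\frac{\beta_N}{h_{max}}\le B_{sn}\le\frac{\beta_N}{h_k}<\frac1{h_{max}}\le B_{bif}.
\end{equation}

To prove (i), take a box with the smallest filling $a$, and a neighbor with filling $b>a$. Since $b+(N-1)a\le S<S_N/\sqrt{h_{max}}$, Eq.~\ref{eq-uphill} shows that the net flow between them is strictly downhill. Hence $\min_l z_l$ never decreases, and it is constant on the $\omega$-limit set of an orbit. On that set a box at the minimum has $\dot z=0$, which forces all its neighbors to be at the minimum too. As the network is connected, the state is uniform.

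For (ii), put $m=y(-s_N)/\sqrt{h_k}$ and $M=y(s_N)/\sqrt{h_k}$, and consider the region
\begin{equation}
R=\{\,0\le z_l\le m\ \text{ for all } l\ne k\,\}.
\end{equation}
Because $M+(N-1)m=S_N/\sqrt{h_k}<S$, we have $z_k>M>1/\sqrt{h_k}$ throughout $R$. Also $m<(\beta_N/h_k)^{1/2}$, which is less than both $\sqrt B$ and $1/\sqrt{h_{max}}$. So $R$ does not contain the uniform state, and the boxes $l\neq k$ are on the rising side of every flux function. A box with $z_l=m$ therefore gains nothing from its dilute neighbors. If it borders on $k$, it loses particles to the cluster: the logarithm in Eq.~\ref{eq-ratio} vanishes for $(a,b,h)=(m,M,h_k)$ and decreases when $b$ or $h$ is raised. Hence no orbit leaves $R$.

Now eliminate $z_k$ by particle conservation. For distinct $l,j\ne k$ we find in $R$
\begin{equation}
\frac{\partial\dot z_l}{\partial z_j}=c_{lj}\phi'_{h_{lj}}(z_j)-c_{lk}\phi'_{h_{lk}}(z_k)\ge0 ,
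\end{equation}
with $c=0$ for boxes that are not adjacent. Such a system is called cooperative. Its flow preserves the componentwise order, and a bounded orbit whose initial velocity has no negative (positive) component increases (decreases) to a steady state \cite{smith95}. The orbit that starts from $z_l=0$ for all $l\ne k$ thus increases to a steady state $z^*$.

All fillings of $z^*$ are positive, since an empty box next to a filled one cannot be steady. The Jacobian at $z^*$ is irreducible: every dilute box acts on the neighbors of $k$, and these are linked to all the other dilute boxes. By the Perron--Frobenius theorem its leading eigenvalue $\lambda$ is real and simple, with positive right and left eigenvectors $v$ and $\tilde v$. If $\lambda>0$, the velocity at $z^*-\epsilon v$ is negative for small $\epsilon>0$, and our orbit could never have passed this point. So $\lambda\le0$. If $\lambda=0$, we use that $\tilde v\cdot\partial\dot z/\partial S<0$. The nearby steady states then form a smooth curve in $(z,S)$-space, on which $S$ has a critical point. By Sard's theorem such values of $S$ have measure zero. This completes the proof.

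The bounds on $B_{sn}$ in Eq.~\ref{eq-bounds} coincide as soon as one box is surrounded by walls of maximal height. For three boxes in a row this is always so for one of the end boxes. Hence $B_{sn}/B_{bif}=\beta_3\approx0.73$ holds \textit{for all heights and openings}. Three cyclic boxes are hysteretic whenever the second highest wall exceeds $\beta_3h_{max}$. For equal walls, Eq.~\ref{eq-bounds} extends the threshold of refs.~\cite{weele01,meer01} to every network, and shows that below it the uniform state is globally attracting.

How unequal must the walls be before the hysteresis can disappear? Let $r_N$ be the supremum of the numbers $r$ such that all networks of $N$ boxes with $h_{max}/h_{min}<r$ are hysteretic.

\medskip\noindent
\textbf{Result 2.} \textit{For all even $N\ge4$, and all sufficiently large odd $N$,}
\begin{equation}
\label{eq-rN}
\frac{N^2}{S_N^2}\le r_N\le\frac{N^2}{S_{\lfloor N/2\rfloor}^2}.
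\qquad\textit{Consequently}\qquad r_N=\bigl(1+o(1)\bigr)\frac{N^2}{2\ln N}.
\end{equation}

The lower bound is Result~1. The asymptotic form follows from $S_N^2\sim2\ln N$ (a logarithmic law, with another prefactor, was estimated in ref.~\cite{torok05}). Indeed, the choice $s=\ln N+\ln\ln N$ in Eq.~\ref{eq-uphill} gives $S_N^2\le(2+o(1))\ln N$. Conversely, for $s\ge\ln N-\ln\ln N$ we have $y^2\ge2s$, while for smaller $s$ we have $y\ge1$ and the bracket exceeds $\frac12\ln N$.

For the upper bound we build a network without hysteresis for any height ratio $H>N^2/S_n^2$, where $n=\lfloor N/2\rfloor$. Take two groups of $n$ boxes. Join all pairs within a group by walls of height 1 and opening 1, and all pairs in different groups by walls of height $H$ and opening $\epsilon$. If $N$ is odd, join the remaining box 0 to all others by walls of height 1 and opening $\eta$; for even $N$ put $\eta=0$. Fix $B_1$ with $1/H<B_1<S_n^2/N^2$, and let $B\le B_1$. We work on the $\omega$-limit set $\Omega$ of an arbitrary orbit. Since $\Omega$ is compact and invariant, a smooth function has zero time derivative where it is extremal on $\Omega$.

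Two boxes of the same group obey
\begin{equation}
\frac{d}{dt}(z_k-z_l)=-\left[\Psi(z_k)-\Psi(z_l)\right],\qquad\Psi=(n+\eta)\phi+n\epsilon\phi_H .
\end{equation}
The extreme fillings $a\le b$ of a group lie in the compact set $b+(n-1)a\le N\sqrt{B_1}<S_n$. On this set the quotient $[\phi(b)-\phi(a)]/(b^2-a^2)$ is continuous and positive, by Eq.~\ref{eq-uphill} if $a<b$ and because $a<1$ if $a=b$. The same quotient for $\phi_H$ is at least $-1$. Choosing $\epsilon$ below the minimum of the first quotient, we get $\Psi(b)>\Psi(a)$ whenever $b>a$. The largest difference within a group therefore vanishes on $\Omega$.

From now on let $a$ and $b$ denote the fillings of the two groups. They satisfy
\begin{equation}
\frac{d}{dt}(a-b)=-\left[\Gamma(a)-\Gamma(b)\right],\qquad\Gamma=2n\epsilon\phi_H+\eta\phi .
\end{equation}
At the uniform state this mode has the eigenvalue $-\Gamma'(\sqrt B)$. The other eigenvalues, $-\Psi'(\sqrt B)$ and (for odd $N$) $-N\eta\phi'(\sqrt B)$, are negative. So $\sqrt{B_{bif}}$ is the first positive zero of $\Gamma'$. For even $N$ this gives $B_{bif}=1/H$. For $B\le1/H$ we have $a+b\le2/\sqrt H$, and the two-box case of Eq.~\ref{eq-uphill} shows that $\Gamma(a)-\Gamma(b)$ has the sign of $a-b$. Hence $\Omega$ is the uniform state, and there is no hysteresis.

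For odd $N$, let $\beta_n\le1/5$, so that $a$ and $b$ lie where $\phi$ is increasing and convex. Take $\eta$ small, so that $B_{bif}<B_1$ is close to $1/H$, and let $B<B_{bif}$. With $\bar a=(a+b)/2$ we have $\dot z_0\ge2n\eta[\phi(\bar a)-\phi(z_0)]>0$ whenever $z_0<\bar a$. Thus $z_0\ge\sqrt B\ge\bar a$ on $\Omega$. Again $\Gamma(a)>\Gamma(b)$ for $a>b$:
\begin{itemize}
\item For $\bar a\le1/\sqrt H$ this holds for each of the two terms of $\Gamma$.
\item For $1/\sqrt H<\bar a<\sqrt{B_{bif}}$ and $a-b$ below a small constant independent of $\eta$, the function $\Gamma'$ is convex on $[b,a]$, because $\phi_H'''(1/\sqrt H)>0$. So $\Gamma(a)-\Gamma(b)\ge(a-b)\Gamma'(\bar a)>0$.
\item For larger $a-b$ it follows from the case $\bar a=1/\sqrt H$ by compactness, if $\eta$ is small enough.
\end{itemize}
So $a=b$ on $\Omega$. Finally $z_0>a$ would give $\dot z_0<0$, by Eq.~\ref{eq-uphill} and $S<S_N$. Thus $\Omega$ is uniform, which establishes Result~2.

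We now turn to the way in which the uniform state gives way. For trees, and so for all rows, it can be settled completely.

\medskip\noindent
\textbf{Result 3.} \textit{Let the network be a tree. Suppose that exactly one wall has maximal height, and that it has $N/2$ boxes on either side. Then the onset is of 2nd order: the uniform state is still asymptotically stable at $B_{bif}$, and a supercritical pitchfork creates two stable states. In these the two halves are filled to $y(\pm s)/\sqrt{h_{max}}$, where $Bh_{max}=(s/2)\coth(s/2)$. In every other case the onset is of 1st order, in the sense that already at $B_{bif}$ some arbitrarily small perturbations grow to a fixed finite size.}
\medskip

We use two facts about center manifolds \cite{carr81}. If all non-critical eigenvalues are negative, the flow on the manifold decides the stability. And a surface tangent to it that is invariant up to terms of order $p$ approximates it up to terms of order $p$.

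Scale $h_{max}$ to 1 and set $B=1$. Closing the highest walls splits the tree into groups of $V_i$ boxes. The Jacobian is symmetric and negative semidefinite, and its kernel consists of the perturbations that are constant on each group. As coordinates on the center manifold we take, for each highest wall $j$, the excess mass $x_j$ on one of its sides. A box of group $i$ then has the filling $1+\zeta_i+O(|x|^2)$, where $\zeta_i$ is linear in $x$ and $\sum V_i\zeta_i=0$. Since $\phi(1+\zeta)=\phi(1)-2\zeta^2/e+2\zeta^3/(3e)+O(\zeta^4)$, the currents through the highest walls are
\begin{equation}
\dot x_j=c_j\frac{\partial E}{\partial x_j}+O(|x|^3),\qquad E=\frac{2}{3e}\sum_iV_i\zeta_i^3 .
\end{equation}
Unless there are just two groups of equal size, some group has $V_1<N/2$. Putting $\zeta_1=1/V_1$ and all other $\zeta_i=-1/(N-V_1)$ then gives $E>0$.

In that case let $\xi_j=x_j/\sqrt{c_j}$, $\varrho=|\xi|$ and $\theta=E/\varrho^3$. Euler's identity $\xi\cdot\nabla E=3E$ and the Cauchy--Schwarz inequality give, for some constant $C$,
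\begin{equation}
\dot\varrho=3\theta\varrho^2+O(\varrho^3),\qquad
\dot\theta=\frac{|\nabla E|^2-9E^2/\varrho^2}{\varrho^3}+O(\varrho^2)\ge-C\varrho^2 .
\end{equation}
Start arbitrarily close to the origin, in a direction with $\theta=\theta_0>0$. As long as $\theta\ge\theta_0/2$ and $\varrho$ is small, we have $\dot\varrho\ge\theta_0\varrho^2$ and $d\theta/d\varrho\ge-C/\theta_0$. So $\varrho$ grows to a size that does not depend on its initial value.

If there are two equal groups, the profile $1\pm\zeta$ carries no current through the lower walls, and a current $O(\zeta^3)$ through the highest one. It therefore gives the center manifold up to $O(\zeta^3)$, and $(N/2)\dot\zeta=-4c_1\zeta^3/(3e)+O(\zeta^4)$. This is asymptotically stable. In a steady state on a tree all currents vanish, so near the uniform state the lower walls enforce equal fillings. By Eq.~\ref{eq-ratio}, the only non-uniform steady states nearby are then the two given in Result~3, which require $B>1$. For $B$ slightly above 1 they lie in an attracting interval of the one-dimensional center manifold, on either side of the repelling uniform state. Hence they are stable.

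Result~3 contains the contrast between $N=2$ and $N=3$, and it gives a 1st order onset on every tree with odd $N$. It also realizes the possibility raised in ref.~\cite{coppex02}. The order is not set by the number of degrees of freedom, as was suggested in ref.~\cite{weele01}: a row of four boxes acquires a 2nd order onset when its middle wall is raised by any amount. This is a local statement, and by Result~1 such an onset may coexist with a fully developed cluster.

Unequal walls do more than shift the transition. If all heights equal $h$, the function $\sum_k\int_0^{z_k}\phi_h(z)\,dz$ decreases at the rate $\sum c_{kl}[\phi_h(z_k)-\phi_h(z_l)]^2$, summed over the walls, so periodic motion is impossible. The known granular clocks use two species \cite{lambiotte05,viridi06,kono26}, or the internal dynamics of dense floating layers \cite{liu16}. It turns out that neither is needed.

\medskip\noindent
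\textbf{Result 4.} \textit{Three boxes in a row, with equal openings, have a non-constant periodic solution for some $B$ if and only if the two walls differ in height. If the height ratio $H$ satisfies $1<H\le3$, or is sufficiently large, there is a stable limit cycle for an open interval of $B$.}
\medskip

Put the wall of height $H>1$ between boxes 1 and 2, and the wall of height 1 between boxes 2 and 3. For $s>0$ the distribution $(z,z,Z)$, with $z=y(-s)$ and $Z=y(s)$, is steady at $S=2z+Z$. Let $f_j$, $g_j$ and $G_j$ be the $j$-th derivatives of $\phi_H$ at $z$, of $\phi$ at $z$, and of $\phi$ at $Z$. With $u=Hz^2$,
\begin{equation}
\label{eq-derivs}
f_1=2z(1-u)e^{-u},\quad f_2=2(1-5u+2u^2)e^{-u},\quad f_3=-4Hz(6-9u+2u^2)e^{-u}.
\end{equation}
The $g_j$ and $G_j$ follow by putting $H=1$ and replacing $u$ by $X=z^2$ or by $Y=Z^2$ (and $z$ by $Z$). Since $X,Y=s\coth s\mp s$, the ratio of the slopes is
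\begin{equation}
\kappa\equiv\frac{g_1}{|G_1|}=e^s\,\frac{1-\mathcal L}{1+\mathcal L},\qquad \mathcal L=\coth s-\frac1s .
\end{equation}
From $\mathcal L<\tanh(s/2)$ we get $\kappa>1$, and $\kappa\to\infty$ for $s\to\infty$. For $s\le3/2$ we have $\mathcal L\ge s/3-s^3/45\ge s/4$, and hence $\kappa\le e^{s/2}$.

Write $\alpha=-f_1$. The deviations $\delta_k$ from the steady state, with $\delta_2=-\delta_1-\delta_3$, obey to linear order
\begin{equation}
\label{eq-lin}
\dot\delta_1=2\alpha\delta_1+\alpha\delta_3,\qquad\dot\delta_3=-g_1\delta_1-(g_1+G_1)\delta_3 .
\end{equation}
The trace is $T=2\alpha-g_1(1-1/\kappa)$ and the determinant is $\alpha|G_1|(2-\kappa)$. Let $s$ increase from 0 until either $u=1$ or $\kappa=2$. Inside this range the determinant is positive, and so is $dS/dz=2-\kappa$. At $s=0$ we have $T=2\alpha>0$. At the other end $T<0$. If $u=1$ this is clear, since then $\alpha=0$. If $\kappa=2$, then $s\ge2\ln2$ and $X<1/5$. With $\alpha\le2ze^{-2}$ this gives $T\le z[4e^{-2}-(1-X)e^{-X}]<0$.

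So the analytic function $T$ changes sign at a point where the eigenvalues are imaginary. Take two nearby values of $B$, on opposite sides of this point. The return map around the focus moves a fixed, sufficiently small radius outward for one value and inward for the other. At some intermediate $B$ the orbit closes. This proves the first claim.

The stability is decided by the coefficient $\ell$ in the Hopf normal form $\dot\varrho=\ell\varrho^3+\dots$ at $T=0$ \cite{guckenheimer83}, which we find by averaging (cf.\ ref.~\cite{chow77}). In normal form, the divergence of the flow averaged over one turn is $4\ell\varrho^2+O(\varrho^3)$. The turn closes up to $O(\varrho^3)$, so to this order the average is the same in all coordinates. In ours the divergence is $-[\phi_H'(z_1)+\phi_H'(z_2)+\phi'(z_2)+\phi'(z_3)]$.

At $T=0$ put $K=g_1/\alpha=2\kappa/(\kappa-1)>4$, so that $G_1=-\alpha(K-2)$. We measure all averages in units of $\langle\delta_1^2\rangle$. The conditions $\langle\delta_1\dot\delta_1\rangle=\langle\delta_3\dot\delta_3\rangle=0$ and Eq.~\ref{eq-lin} give $\langle\delta_1\delta_3\rangle=-2$, $\langle\delta_3^2\rangle=K$ and $\langle\delta_2^2\rangle=K-3$. Next we require that the mean current through each wall vanishes to second order. Together with $\sum\langle\delta_k\rangle=0$ this gives
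\begin{equation}
2\alpha\langle\delta_1\rangle=2f_2+w,\qquad
2\alpha\langle\delta_2\rangle=(K-2)f_2+w,\qquad
2\alpha\langle\delta_3\rangle=-Kf_2-2w,
\end{equation}
where $w=[(K-3)g_2-KG_2]/(K-4)$. The mean divergence is then $-\Lambda/(2\alpha)$, with
\begin{equation}
\label{eq-Lambda}
\Lambda=Kf_2^2+f_2g_2+w\left[(K-2)f_2+g_2-2G_2\right]+\alpha\left[(K-2)f_3+(K-3)g_3+KG_3\right].
\end{equation}
If $\Lambda>0$, the focus attracts at $T=0$, and a stable limit cycle surrounds it on the side where $T>0$.

Let $H\le3$. Then $X>1/3$, so $s<1$ and $Y<2.32$. It follows that $\kappa-1\le e^{s/2}-1\le2s/3$, and that $K\ge5$. The condition $T=0$ reads
\begin{equation}
(u-1)e^{-u}=\tfrac12(1-X)e^{-X}(1-1/\kappa)\le\tfrac{2}{15}e^{-1/3}<0.096 .
\end{equation}
The left-hand side exceeds $0.099$ for $3/2\le u\le3$. Since $u<3$, we must have $1<u<3/2$. Equation~\ref{eq-derivs} now yields
\begin{equation}
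f_2\le-4e^{-3/2},\qquad f_3>0,\qquad G_3>0,\qquad -6/e\le g_2<0,\qquad g_3\ge-5.6 .
\end{equation}
For the last two bounds we used $|g_2|\le6Xe^{-X}$, $ze^{-X}\le(2e)^{-1/2}$ and $6-9X+2X^2\le29/9$.

We also need $w\le0$, which is equivalent to $(3-\kappa)g_2\le2\kappa G_2$. Write $g_2=-2\phi(z)\chi(X)$ and $G_2=-2\phi(z)\chi(Y)$, with $\chi(x)=5-1/x-2x$. The condition becomes
\begin{equation}
\label{eq-w}
(3-\kappa)\left[\chi(X)-\chi(Y)\right]-3(\kappa-1)\chi(Y)\ge0 .
\end{equation}
For $s<1$ we have $\chi(X)-\chi(Y)=2s(2-s^{-2}\sinh^2s)\ge2s(1-0.4s^2)$. Also $\chi(Y)\le\chi(1+s)\le2-s-s^2/2$. With $\kappa-1\le2s/3$, the left-hand side of Eq.~\ref{eq-w} is at least $2s(s/3-0.3s^2)>0$, as required.

From $w\le0$ we get $G_2\ge(1-3/K)g_2\ge g_2$. The bracket that multiplies $w$ in Eq.~\ref{eq-Lambda} is therefore at most $-12e^{-3/2}+6/e<0$. So only the term with $g_3$ can be negative. Its coefficient satisfies $\alpha(K-3)<|G_1|=2(Ze^{-Y/2})(Y-1)e^{-Y/2}\le4e^{-2}$. Altogether
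\begin{equation}
\Lambda\ge80e^{-3}-5.6\cdot4e^{-2}>0.9 .
\end{equation}

Finally let $H\to\infty$. At any fixed $s>0$ the trace becomes negative, so we may choose a sign change of $T$ with $s\to0$. There $\kappa-1\sim s/3$, $K\sim6/s$ and $\alpha\sim s^2/(3e)$. This implies $u=O(|\ln s|)$, so that $f_2$ and $f_3$ are $O(s^2\ln^2s)$. Further, $g_2,G_2\to-4/e$ and $g_3,G_3\to4/e$, while $g_2-G_2\sim-4s/e$, and hence $w\sim-2s/e$. We obtain $\Lambda=(-8+16)s/e^2+o(s)>0$, which finishes the proof of Result~4.

Physically, the clock combines two inverted responses. If particles are added to the clustered pair of boxes 2 and 3, the level in the dilute box 2 goes \textit{down}. And a lower level sends \textit{more} particles over the high wall. Together these effects act as a restoring force, but the cluster needs time to respond, and so the system can overshoot.

When the cluster responds quickly, the same mechanism stops the coarsening. A row with equal walls has at most $N+1$ stable states, none with more than one peak \cite{meer01}. In the granular fountain, patterns of dense and dilute boxes are accompanied by convection \cite{meer06}. The following states carry no current at all.

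\medskip\noindent
\textbf{Result 5.} \textit{A row of $N=6q$ boxes, with equal openings and two suitable wall heights, can have at least $2^{N/3}$ coexisting stable states, each with $q$ clusters.}
\medskip

Divide the row into blocks of six boxes. Give the walls inside a block height 1, and those between blocks height $H$. Choose $s$ with $\kappa>5$, fill one of the four inner boxes of each block to $Z$, and fill all other boxes to $z$. This gives $4^q$ steady states at $\sqrt B=(5z+Z)/6$. Their Jacobian is $-L_{in}D+\alpha L_{out}$. Here $L_{in}$ and $L_{out}$ are the Laplacians of the low and the high walls, $D$ is diagonal with entries $g_1$ and $G_1$, and $\alpha\to0^+$ as $H\to\infty$.

For $\alpha=0$ the blocks decouple. Take a perturbation $v\neq0$ of one block, with zero sum. The Cauchy--Schwarz inequality gives $v\cdot Dv\ge(g_1-5|G_1|)\sum v_l^2>0$, the sum running over the dilute boxes. So each block has five negative eigenvalues and one zero eigenvalue. The left null vector is $(1,\dots,1)$. The right null vector is proportional to $D^{-1}(1,\dots,1)$, and when normalized to unit sum it equals $1/(5-\kappa)$ in the dilute boxes. To first order in $\alpha$, the $q$ zero eigenvalues therefore become those of $\alpha L_q/(5-\kappa)$, where $L_q$ is the Laplacian of a row of $q$ sites. One of them stays zero by particle conservation, and all the others are negative. So for large $H$ all $4^q$ states are stable.

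In conclusion, hysteretic clustering requires neither identical walls nor a special arrangement of the boxes. It occurs in every network up to a height ratio that grows as $N^2/(2\ln N)$, and beyond that ratio it can be removed. All our results concern the deterministic flux model. We have not decided the stability of the clock for intermediate ratios $H>3$, and its window in $B$ may be narrow, so that fluctuations could matter. The simplest experimental tests would be the constancy of $B_{sn}/B_{bif}$ in a row of three boxes when one wall is raised, and the continuous onset in a row of four with a raised middle wall.

\begin{thebibliography}{99}

\bibitem{goldhirsch93} I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. \textbf{70}, 1619 (1993).

\bibitem{schlichting96} H. J. Schlichting and V. Nordmeier, Math. Naturwiss. Unterr. \textbf{49}, 323 (1996).

\bibitem{eggers99} J. Eggers, Phys. Rev. Lett. \textbf{83}, 5322 (1999).

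\bibitem{weele01} K. van der Weele, D. van der Meer, M. Versluis and D. Lohse, Europhys. Lett. \textbf{53}, 328 (2001).

\bibitem{meer01} D. van der Meer, K. van der Weele and D. Lohse, Phys. Rev. E \textbf{63}, 061304 (2001).

\bibitem{coppex02} F. Coppex, M. Droz and A. Lipowski, Phys. Rev. E \textbf{66}, 011305 (2002).

\bibitem{torok05} J. T\"or\"ok, \textit{Analytic study of clustering in shaken granular material using zero-range processes}, arXiv:cond-mat/0407567.

\bibitem{meer04} D. van der Meer, P. Reimann, K. van der Weele and D. Lohse, Phys. Rev. Lett. \textbf{92}, 184301 (2004).

\bibitem{meer06} D. van der Meer, K. van der Weele and P. Reimann, Phys. Rev. E \textbf{73}, 061304 (2006).

\bibitem{smith95} H. L. Smith, \textit{Monotone Dynamical Systems} (American Mathematical Society, Providence, 1995), Chap.~3.

\bibitem{carr81} J. Carr, \textit{Applications of Centre Manifold Theory} (Springer, New York, 1981), Chap.~1.

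\bibitem{lambiotte05} R. Lambiotte, J. M. Salazar and L. Brenig, Phys. Lett. A \textbf{343}, 224 (2005).

\bibitem{viridi06} S. Viridi, M. Schmick and M. Markus, Phys. Rev. E \textbf{74}, 041301 (2006).

\bibitem{kono26} K. Kono, H. Ebata and S. Inagaki, \textit{Directional cluster migration driven by escape-rate asymmetry in multi-compartment granular systems}, arXiv:2604.27611.

\bibitem{liu16} R. Liu \etal, \textit{Coupled Leidenfrost states as a monodisperse granular clock}, Phys. Rev. E \textbf{94}, 020901 (2016).

\bibitem{guckenheimer83} J. Guckenheimer and P. Holmes, \textit{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Sect.~3.4.

\bibitem{chow77} S.-N. Chow and J. Mallet-Paret, J. Differential Equations \textbf{26}, 112 (1977).

\end{thebibliography}

\end{document}
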